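\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\thesection:\arabic{theorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\fib}{fibre}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Flat}{Flat}
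\DeclareMathOperator{\Frame}{Frame}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Multisets as Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The type $M$ of iterative multisets is the W-type of a univalent universe $U$.
By Gylterud's extensionality theorem, a multiset $x$ is determined, together
with all its identifications, by the large family of types $z\in x$. We show
that one small type is enough. Assuming choice for set-indexed families of
types, we construct an equivalence $\chi:M\simeq U$, so that
$(x=_My)\simeq(\chi\,x\simeq\chi\,y)$. The proof uses neither a bound on
homotopy levels nor Whitehead's principle.

Choice cannot be omitted: we give a model with excluded middle in which $M$ does
not even embed in $U$. We also determine the homotopy type of $M$ in the
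simplicial model. There, every small $\infty$-group is the automorphism
$\infty$-group of a multiset, and of a space.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares the iterative multisets of univalent type theory with the
universe from which they are built. We first recall what is known about their
equality, and then describe our results and the origin of the methods.

An iterative multiset is a family of iterative multisets indexed by a type in a
universe $U$. The type $M$ of all of them is the W-type on which
\citet{aczel} based his interpretation of constructive set theory.
\citet{gyl16} showed that, for univalent $U$, the identity type of $M$ agrees
with a recursively defined equality $=_M$, and proved the extensionality theorem
\begin{equation}\label{eq:old}
(x=_My)\;\simeq\;\prod_{z:M}(z\in x\simeq z\in y).
\end{equation}
He also embedded $U$ in $M$, and showed that the two have the same homotopy
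level.

The model has since been cut down to iterative sets \citep{gyl18,ggms} and to
iterative $n$-types \citep{gs}, and dualised to non-wellfounded sets
\citep{gsv}. In the framework of \citet{gs}, the canonical form of
\eqref{eq:old} is the defining property of an $\in$-structure. It is also known
that $M$ is an injective type \citep{dje}. As a comparison between multisets and
types, this work provides embeddings
\[
U\into M\into(M\to U).
\]
The second of these describes a multiset by one type for each multiset there is.
We ask whether a single type could do the same work.

Our main result, Theorem~\ref{thm:main}, says that it can, and that the
correspondence may be arranged so that every type describes a multiset. Assuming
the axiom of choice for set-indexed families of types, there is an equivalence
$\chi:M\simeq U$, and hence
\begin{equation}\label{eq:new}
(x=_My)\;\simeq\;(\chi\,x\simeq\chi\,y).
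\end{equation}
The difficulty lies in the higher structure. The type $\chi\,x$ must have exactly
the automorphisms of $x$, in every dimension, although it carries nothing besides
its own identity types.

Unlike \eqref{eq:old}, this result is not constructive, and the natural next
question is whether the extra hypothesis can be removed. It cannot.
Theorem~\ref{thm:counter} gives a model of univalent type theory with excluded
middle in which there is no embedding $M\into U$.

In the simplicial model we can say exactly which types occur in \eqref{eq:new}.
By Theorem~\ref{thm:simplicial}, every small connected space is a component of
$M$, and so has the form $B\!\Aut X$ for a space $X$. This is an unpointed,
$\infty$-group version of Kahn's problem of realising a group as the group of
homotopy classes of self-equivalences of a space. That problem was solved for
finite groups, with simply connected spaces, by \citet{cv}; our spaces have
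very large fundamental groups. Within type theory, components of the universe and
rigid types were studied by \citet{bels}.

The proof replaces a type $B$ by an acyclic type $\Psi B$, whose points are very
large flat multisets of elements of $B$. A family $B$ over $A$ can then be
recovered from the single type $\sum_{a:A}\Psi(B\,a)$. Several ingredients are
borrowed. Proving acyclicity by infinite repetition is the method of
\citet{mather} and \citet{dlhm}, the latter for infinite symmetric groups among
others; \citet{pw} prove related results for labelled Thompson groups. Our form
of Quillen's plus construction follows \citet{bc}. The theory of acyclic types in
type theory is due to \citet{bdr}. The countermodel is a homotopical variant of
the permutation models of Fraenkel and Mostowski.

\section{Notation and background}

We work informally in the type theory of the homotopy type theory book
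\citep{book}, with univalent universes, W-types, pushouts and truncations. The
sign $=$ denotes the identity type. A type is \emph{small} if it is equivalent to
a type in $U$, and we treat small types as elements of $U$. Pushouts and
truncations of small types are assumed small. We write $\Set$ for the type of
sets in $U$. Connected types are merely inhabited, and simply connected types are
connected. An element $x:X$ is \emph{rigid} if $x=x$ is contractible, or
equivalently if $x:1\to X$ is an embedding.

Let $P\,X:=\sum_{A:U}(A\to X)$. For $h:X\to Y$, the map $P\,h$ is given by
composition with $h$, and
\begin{equation}\label{eq:Pfib}
\fib\,(P\,h)\,(A,f)\;\simeq\;\prod_{a:A}\fib\,h\,(f\,a).
\end{equation}
Thus $P$ preserves embeddings. The type $M:=\mathrm W_{A:U}A$ has a constructor
$\sup:P\,M\to M$, which is an equivalence. The empty multiset is rigid, so we
obtain Gylterud's embedding
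\[
\iota:U\simeq P\,1\into P\,M\simeq M.
\]
About $=_M$ we only need his theorem that $(x=_My)\simeq(x=y)$.

Results marked (AC) assume that, in all universes, for every set $S$ and every
family of \emph{types} $Y$ over $S$,
\[
\Big(\prod_{s:S}\|Y\,s\|\Big)\to\Big\|\prod_{s:S}Y\,s\Big\|.
\]
This is the principle $\mathsf{AC}_{\infty,-1}$ of Exercise~7.8 in the book. It
holds in the simplicial model, where a proposition over a base is inhabited as
soon as each of its fibres is. It implies excluded middle and the usual theory of
ordinals and cardinals. It also implies that a set-indexed product of connected
types is connected, and that its fundamental group is the product of the
fundamental groups. When the goal is a proposition, we use it without comment to
choose base points and paths.

We will use the following known results.
\begin{enumerate}
\item[(F1)] For $f:A\to C$ and $g:B\to C$, the type
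$\sum_{\alpha:A\simeq B}g\circ\alpha\sim f$ is equivalent to
$\prod_{c:C}(\fib f\,c\simeq\fib g\,c)$ \citep{gyl16}.
\item[(F2)] Sequential colimits are stable under pullback and commute with loop
spaces \citep{svdr}.
\item[(F3)] A connected type with small identity types is small \citep{rijke}.
\item[(F4)] Given excluded middle, two types which embed in each other are
equivalent \citep{escardo}.
\item[(F5)] For an infinite set $X$, the group $\Alt X$ of finitary even
permutations is simple and has cardinality $|X|$. Every isomorphism
$\Alt X\cong\Alt Y$ is conjugation by a bijection $X\simeq Y$
\citep[Sections 8.1 and 8.2]{dm}.
\end{enumerate}

\section{Framed multisets}

In this section we construct the type $\Psi B$ and show that it is acyclic. We
assume (AC) throughout, and fix an uncountable small cardinal $\lambda$.

\subsection{Blocks}

We need a permutation group which is an increasing union of products of symmetric
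groups, and which is its own normaliser.

Let $O$ be the set of finitely supported sequences $i=(i_0,i_1,\dots)$ of natural
numbers, compared at the last place where they differ. Its order type is
$\omega^\omega$, and we identify each $i$ with the corresponding ordinal. Write
$\lambda^{+\alpha}$ for the $\alpha$-th cardinal after $\lambda$.

\begin{definition}
For $S:\Set$ let
\[
T_S:=S\times\sum_{i:O}\lambda^{+(i+1)},
\]
with projection $p:T_S\to S$. Two points $(s,i,\xi)$ and $(s',i',\xi')$ lie in
the same \emph{$n$-block} if $s=s'$ and $i_k=i'_k$ for all $k\ge n$. Let $G_n$ be
the group of permutations of $T_S$ which map every $n$-block to itself, and let
$G_S:=\bigcup_nG_n$.
\end{definition}

The indices $i$ occurring in a block form an interval of $O$, and the cardinality
of the block is the supremum of the corresponding $\lambda^{+(i+1)}$. This gives
the following properties.
\begin{enumerate}
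\item[(B1)] Every block has cardinality greater than $\lambda$. Every finite
subset of a fibre of $p$ lies in a block.
\item[(B2)] The parity of $i_n$ splits an $(n+1)$-block $b$ into two unions of
$n$-blocks, both of cardinality $|b|$.
\item[(B3)] Of two disjoint blocks in the same fibre of $p$, one has smaller
cardinality than every $0$-block contained in the other.
\end{enumerate}
By (B1), the group $\Alt_s:=\Alt(p^{-1}s)$ is a normal subgroup of $G_S$ for each
$s:S$.

\begin{lemma}\label{lem:blocks}\leavevmode
\begin{enumerate}
\item[(a)] A permutation of $T_S$ over $S$ which normalises $G_S$ belongs to
$G_S$.
\item[(b)] Every non-trivial normal subgroup of $G_S$ contains some $\Alt_s$.
\item[(c)] Every isomorphism $G_S\cong G_{S'}$ is conjugation by a unique
bijection $T_S\simeq T_{S'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma$ be such a permutation. We first show that for every $n$ there is
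an $m$ such that $\sigma$ maps each $n$-block into an $m$-block. Suppose that this
fails for $n$. Then for every $m$ and every finite $D\subseteq T_S$ there are
$x,y\notin D$ in the same $n$-block whose images lie in different $m$-blocks. For
otherwise we could pick, for each $d\in D$, a point $d'\notin D$ in its
$n$-block, and enlarge $m$ until each pair $\sigma d,\sigma d'$ lies in an
$m$-block; the enlarged $m$ would then work for $n$. We can therefore choose
disjoint pairs $\{x_m,y_m\}$, for $m:\N$, each inside an $n$-block, with
$\sigma x_m$ and $\sigma y_m$ in different $m$-blocks. The permutation $g$
exchanging all these pairs lies in $G_n$, while $\sigma g\sigma^{-1}$ lies in no
$G_m$. This is a contradiction.

The same holds for $\sigma^{-1}$. Choose $n\le m$ such that $\sigma$ maps
$0$-blocks into $n$-blocks and $\sigma^{-1}$ maps $n$-blocks into $m$-blocks.
Given a $0$-block $b$, we get an $n$-block $c$ and an $m$-block $b'$ with
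$b\subseteq\sigma^{-1}c\subseteq b'$. Then $|b|\le|c|\le|b'|$, so $c$ meets $b'$
by (B3), and hence $\sigma b\subseteq c\subseteq b'$. Thus $\sigma$ keeps every
point in its $m$-block, and $\sigma\in G_m$.

(b) A permutation commuting with $\Alt_s$ preserves every three-element subset of
$p^{-1}s$, and so fixes $p^{-1}s$ pointwise. If an element $g$ of a normal
subgroup $N$ moves a point over $s$, there is therefore $a\in\Alt_s$ with
$1\ne[g,a]\in N\cap\Alt_s$. Since $\Alt_s$ is simple, it is contained in $N$.

(c) By (b), the groups $\Alt_s$ are exactly the minimal normal subgroups of
$G_S$. An isomorphism $\theta$ thus matches them bijectively with the groups
$\Alt_{s'}$, and by (F5) it agrees on all of them with conjugation by one
bijection $\sigma:T_S\simeq T_{S'}$. For $g\in G_S$, the permutations $\theta g$
and $\sigma g\sigma^{-1}$ act in the same way on every $\Alt_{s'}$ by
conjugation. They are equal by the first sentence of the proof of (b), which also
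shows that $\sigma$ is unique.
\end{proof}

\subsection{Wreath products}

Let $H_s$, for $s:S$, be groups of cardinality less than $\lambda$. Put
\[
\Lambda:=\prod_{t:T_S}H_{p\,t},\qquad W_n:=\Lambda\rtimes G_n,\qquad
W:=\Lambda\rtimes G_S=\bigcup_nW_n.
\]
An element of $W$ is \emph{supported in} $D\subseteq T_S$ if, outside $D$, its
permutation fixes every point and its coordinates are trivial. Elements with
disjoint supports commute.

\begin{lemma}\label{lem:wreath}\leavevmode
\begin{enumerate}
\item[(a)] Each $W_n$ is perfect, and every homomorphism from $W$ to a group of
cardinality less than $\lambda$ is trivial.
\item[(b)] The group $\Lambda$ is the largest normal subgroup of $W$ which has no
simple subgroup of cardinality at least $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $n$. Call $D\subseteq T_S$ a \emph{half} if
$|b\cap D|=|b\setminus D|=|b|$ for every $n$-block $b$. A permutation of an
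uncountable set $b$ has $|b|$ orbits, so each element of $G_n$ preserves some
half. Hence each element of $W_n$ is a product of two elements supported in
halves.

Let $w\in W_n$ be supported in the half $D$, and let $Z$ be the free abelian
group of rank $\lambda$. By (B1) we can identify each $n$-block $b$ with
$(b\cap D)\times Z$, so that $x\in b\cap D$ corresponds to $(x,0)$. Translation
then makes $Z$ a subgroup of $G_n$. For any non-trivial $z\in Z$, the elements
$z^kwz^{-k}$, for $k\ge0$, have disjoint supports, and so they have a product
$\hat w\in W_n$. It satisfies $\hat w=w\cdot z\hat wz^{-1}$, that is,
\[
w=\hat wz\hat w^{-1}z^{-1}.
\]
So $W_n$ is perfect. A homomorphism to a group of cardinality less than $\lambda$
kills some non-trivial $z\in Z$, and therefore kills $w$.

(b) A simple subgroup of $\Lambda$ projects non-trivially, hence injectively, to
some $H_s$. So $\Lambda$ has the stated property. Let $N$ be a normal subgroup
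not contained in $\Lambda$. By Lemma~\ref{lem:blocks}(b), its image in $G_S$
contains some $\Alt_s$. Thus some $w\in N$ moves a three-element set
$D\subseteq p^{-1}s$ off itself. For $a,a'\in\Sym D\subseteq G_S\subseteq W$, the
element $waw^{-1}$ is supported in $wD$, and so commutes with $a'$. Since $w\in N$,
this gives $[a,a']\in N$. So $N$ contains a $3$-cycle in the subgroup $\Alt_s$ of
$W$, and hence contains this simple group, whose cardinality exceeds $\lambda$.
\end{proof}

\subsection{Frames}

\begin{definition}
A type $B:U$ is \emph{$\lambda$-narrow} if $\|B\|_0$ and all the groups
$\pi_1(B,b)$ have cardinality less than $\lambda$. A type $C$ is
\emph{$\lambda$-acyclic} if the constants map $Z\to(C\to Z)$ is an equivalence
for every $\lambda$-narrow $Z$.
\end{definition}

Narrowness places no condition on the higher homotopy of $B$.

\begin{definition}
Let $B:U$ and $S:=\|B\|_0$. The type of \emph{flat multisets} on $B$ is
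\[
\Flat B:=\sum_{T:\Set}(T\to B).
\]
A \emph{frame} on $(T,u):\Flat B$ is a subgroup $\Gamma$ of $\Sym T$ for which
there merely exists a bijection $T\simeq T_S$ over $S$ carrying $\Gamma$ to
$G_S$. Here $T$ lies over $S$ by $t\mapsto|u\,t|_0$. The frames on $y:\Flat B$
form a set $\Frame y$, and we define
\[
\Psi B:=\sum_{y:\Flat B}\Frame y.
\]
\end{definition}

Let $K_S$ be the type of triples $(T,\,p:T\to S,\,\Gamma\le\Sym T)$ which are
merely isomorphic to $(T_S,p,G_S)$. It is a connected $1$-type, and its loop
group is $G_S$ by Lemma~\ref{lem:blocks}(a). Writing $B_s$ for the component of
$B$ named by $s:S$, we have
\begin{equation}\label{eq:psi}
\Psi B\;\simeq\;\sum_{(T,p,\Gamma):K_S}\ \prod_{t:T}B_{p\,t}.
\end{equation}
So $\Psi B$ is connected, and it is small by (F3). A choice of base points in the
$B_s$ gives a section over $K_S$. If $B$ is $\lambda$-narrow, it follows that
$\pi_1(\Psi B)$ is the group $W$ above, for $H_s:=\pi_1B_s$.

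\subsection{Acyclicity}

Without Whitehead's principle, a computation of homology would not be enough for
our purpose. The following two lemmas let us argue with mapping types instead.

\begin{lemma}\label{lem:plus}
Let $Q:U$ be connected, with perfect fundamental group. There merely exist a
simply connected $Q^+:U$ and a map $Q\to Q^+$ such that
$(Q^+\to Z)\to(Q\to Z)$ is an equivalence for every simply connected $Z$.
\end{lemma}

\begin{proof}
Choose a base point, let $H:=\pi_1Q$, and let $V$ be a wedge of circles indexed
by $H$. Representing loops give a pointed map $v:V\to Q$. Expressing each element
of $H$ as a product of commutators gives a pointed map $c:V\to V$, and a pointed
homotopy $v\circ c\sim v$. So $v$ extends to the colimit $J$ of
$V\xrightarrow{c}V\xrightarrow{c}\cdots$. Let $Q^+$ be the cofibre of $J\to Q$.
Since $J$ is connected and this map is surjective on $\pi_1$, the type $Q^+$ is
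simply connected by van Kampen's theorem.

By the universal property of the cofibre, it suffices to show that
$Z\to(J\to Z)$ is an equivalence. Equivalently, for each $z:Z$, the type of
pointed maps $J\to(Z,z)$ is contractible. This type is $\sum_{y:Y}\phi\,y=y$,
where
\[
Y:=(\N\to H\to\Omega(Z,z)),\qquad(\phi\,y)_n:=c^*(y_{n+1}).
\]
The type $Y$ is connected, and its base point $y_*$, constant at $\refl$, is
fixed by $\phi$. Each coordinate of $\phi$ is a product of commutators. By the
Eckmann--Hilton argument, $\ap_\phi r=\refl$ for every loop $r$ at $y_*$. Now
\[
\big((y,q)=(y',q')\big)\;\simeq\;\sum_{r:y=y'}\ap_\phi r\cdot q'=q\cdot r.
\]
To prove that this is contractible, we may take $y$ and $y'$ to be $y_*$. It then
becomes $\sum_rq'=q\cdot r$, which is contractible. So the type of fixed points
is an inhabited proposition.
\end{proof}

\begin{lemma}\label{lem:swindle}
Let $Z$ be simply connected, with maps $+:Z\times Z\to Z$ and $\rho:Z\to Z$ and
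homotopies
\[
x+y=y+x,\qquad(x+y)+z=x+(y+z),\qquad x+\rho\,x=\rho\,x.
\]
Then at every base point the map induced by $+$ on loop spaces is merely
null-homotopic.
\end{lemma}

\begin{proof}
Choose $e:Z$ and paths $e+e=e$ and $\rho\,e=e$. By connectedness it suffices to
treat the base point $(e,e)$. Any two parallel paths in $Z$ are merely equal, so
the three homotopies are merely pointed homotopies.

For any type $X$, consider the group $H:=\|X\to\Omega Z\|_0$. The two operations
induce homomorphisms $\mu:H\times H\to H$ and $\rho:H\to H$, where $\mu$ is
commutative and associative and $\mu(a,\rho a)=\rho a$. Define a homomorphism
$\epsilon$ by $\epsilon a:=\mu(a,1)$. Then
\[
\mu(a,b)=\epsilon a\cdot\epsilon b,\qquad
\epsilon\epsilon a=\mu(a,\mu(1,1))=\epsilon a.
\]
Applying $\epsilon$ to $\rho a=\epsilon a\cdot\epsilon\rho a$ gives
$\epsilon\rho a=\epsilon a\cdot\epsilon\rho a$. Hence $\epsilon a=1$, and $\mu$
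is trivial. Now take $X:=\Omega Z\times\Omega Z$ and apply $\mu$ to the two
projections.
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $B$ is $\lambda$-narrow, then $\Psi B$ is $\lambda$-acyclic.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We write $\Psi B$ as a sequential colimit. With $b$ ranging over
the $n$-blocks of $T_S$, put
\[
K_n:=\prod_b\sum_{T:\Set}\|T\simeq b\|,\qquad
Q_n:=\prod_b\sum_{T:\Set}\|T\simeq b\|\times(T\to B_{p\,b}).
\]
These types are small and connected, with fundamental groups $G_n$ and $W_n$.
Disjoint union gives maps $K_n\to K_{n+1}$ and $j_n:Q_n\to Q_{n+1}$. It also
gives compatible maps $K_n\to K_S$. For these, we transport $G_S$ along any
blockwise bijection, and the result does not depend on the bijection because
$G_n\subseteq G_S$. On loop groups we get the inclusions
$G_n\subseteq G_{n+1}\subseteq G_S$. By (F2), $K_S\simeq\colim_nK_n$, and so
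\eqref{eq:psi} gives $\Psi B\simeq\colim_nQ_n$.

\textbf{Step 2.} We show that $Z\to(\Psi B\to Z)$ is an equivalence when $Z$ is
simply connected. An element of $Q_n$ assigns to each block $b$ a flat multiset
of cardinality $|b|$. Let $x+y$ be the blockwise disjoint union, and let
$\rho\,x$ be the blockwise disjoint union of countably many copies of $x$. Blocks
are infinite, so these are operations on $Q_n$, and they satisfy the three laws
of Lemma~\ref{lem:swindle}. By (B2), taking the union over each parity class
separately defines maps $f_n,g_n:Q_n\to Q_{n+1}$ with
\begin{equation}\label{eq:split}
j_n\,x=f_n\,x+g_n\,x.
\end{equation}

By Lemmas~\ref{lem:wreath}(a) and~\ref{lem:plus}, we may choose maps
$Q_n\to Q_n^+$ for all $n$. Currying shows that restriction along
$(Q_n)^k\to(Q_n^+)^k$ is an equivalence on maps into simply connected types, for
every finite $k$. Hence $+$, $\rho$, $j_n$, $f_n$ and $g_n$ descend to the types
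$Q_n^+$, where they still satisfy the three laws and \eqref{eq:split}.

By Lemma~\ref{lem:swindle} and \eqref{eq:split}, each
$j_n:Q_n^+\to Q_{n+1}^+$ is null on loop spaces. The colimit of a sequence of
maps which all factor through $1$ is contractible. So by (F2) the connected type
$\colim_nQ_n^+$ has a contractible loop space, and is itself contractible.
Restriction now gives equivalences
\[
Z\simeq(\colim_nQ_n^+\to Z)\simeq\lim_n(Q_n^+\to Z)
\simeq\lim_n(Q_n\to Z)\simeq(\Psi B\to Z),
\]
whose composite is the constants map.

\textbf{Step 3.} Let $Z$ be $\lambda$-narrow and $Y:=\|Z\|_1$. The fibres of
$Z\to Y$ are simply connected. By Step 2, the constants map of $Z$ is therefore a
pullback of the constants map $Y\to(\Psi B\to Y)$. For $y:Y$, the pointed maps
$\Psi B\to(Y,y)$ correspond to homomorphisms $W\to\pi_1(Y,y)$, of which there is
exactly one by Lemma~\ref{lem:wreath}(a). So the constants map of $Y$ is an
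equivalence, and hence so is that of $Z$.
\end{proof}

\section{Extensionality by a single type}

We now recover a family of types from a single type, and then iterate along the
W-type. In the first two subsections we still assume (AC) and keep $\lambda$
fixed.

\subsection{Recovering a family from its sum}

\begin{definition}
For $E:U$, let $\Dec E$ be the type of pairs of a $\lambda$-narrow $A:U$ and a
map $q:E\to A$ with $\lambda$-acyclic fibres.
\end{definition}

\begin{lemma}\label{lem:dec}
The type $\Dec E$ is a proposition. Consequently, the map
$(A,C)\mapsto\sum_{a:A}C\,a$ is an embedding on those $(A,C):P\,U$ for which $A$
is $\lambda$-narrow and every $C\,a$ is $\lambda$-acyclic.
\end{lemma}

\begin{proof}
Let $(A,q):\Dec E$ and let $Z$ be $\lambda$-narrow. Restriction
$(A\to Z)\to(E\to Z)$ is the product over $a:A$ of the constants maps
$Z\to(\fib q\,a\to Z)$, so it is an equivalence. Given also $(A',q'):\Dec E$,
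there are thus unique maps $A\to A'$ and $A'\to A$ under $E$. By uniqueness they
are mutually inverse, and univalence gives $(A,q)=(A',q')$. The second claim
follows because $\Dec E$ is the fibre over $E$ of the map in question.
\end{proof}

\subsection{Recovering a type from its framed multisets}

\begin{lemma}\label{lem:eval}
Every fibre of the evaluation map
\[
\Big(\sum_{((T,u),\Gamma):\Psi B}T\Big)\to B,\qquad
(((T,u),\Gamma),t)\mapsto u\,t,
\]
is equivalent to $\Psi B$.
\end{lemma}

\begin{proof}
Let $b:B$ lie in the component $s$. Use \eqref{eq:psi}, split off the coordinate
$t$ by excluded middle, and contract it together with the path $u\,t=b$. The
fibre over $b$ becomes
\[
\sum_{(T,p,\Gamma,t):K'}\ \prod_{t':T\setminus\{t\}}B_{p\,t'},
\qquad\text{where }K':=\sum_{(T,p,\Gamma):K_S}p^{-1}s.
\]
The group $G_S$ is transitive on $p^{-1}s$. So $K'$ is connected, and its loop
group is the stabiliser in $G_S$ of a point $t_0$. There is a bijection
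$T_S\setminus\{t_0\}\simeq T_S$ which keeps each point in its $0$-block, and it
carries this stabiliser onto $G_S$. Therefore removing $t$ from $T$, and
replacing $\Gamma$ by the stabiliser of $t$, defines a map $K'\to K_S$ which is
an isomorphism on loop groups. It is an equivalence, and it identifies the
displayed type with the right-hand side of \eqref{eq:psi}.
\end{proof}

\begin{proposition}\label{prop:psi}
The map $\Psi$ is an embedding of the $\lambda$-narrow types into $U$.
\end{proposition}

\begin{proof}
Fix $X:U$. A map $m:X\to\Flat B$ is the same as a family $T:X\to\Set$ together
with a map $u:(\sum_xT\,x)\to B$. Let $\Std(T,B,u)$ be the type of equivalences
$X\simeq\Psi B$ over $\Flat B$. Summing over $(T,u)$ contracts $m$ together with
the commuting triangle. So the fibre of $\Psi$ over $X$ is
\begin{equation}\label{eq:fibre}
\sum_B(X\simeq\Psi B)\;\simeq\;\sum_{T:X\to\Set}\ \sum_{B,u}\Std(T,B,u),
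\end{equation}
where $B$ ranges over the $\lambda$-narrow types. We show that this is a
proposition, working from the inside out.

\textbf{Step 1.} \emph{The type $\Std(T,B,u)$ is a proposition.} If it is
inhabited, then by (F1) it is equivalent to
$\prod_{y:\Flat B}(\Frame y\simeq\Frame y)$. Let $h$ be an element of this type,
let $\Gamma$ be a frame on $y\equiv(T',u')$, and put $\Gamma':=h_y\Gamma$. For
$g\in\Gamma$ and $t:T'$, the points $u'(g\,t)$ and $u'\,t$ lie in the same
component. By (AC) there is thus merely a loop at $y$ whose underlying
permutation is $g$. Transport of frames along this loop is conjugation by $g$. It
fixes $\Gamma$ and commutes with $h_y$, so it fixes $\Gamma'$. By
Lemma~\ref{lem:blocks}(a), $g\in\Gamma'$. Hence $\Gamma\subseteq\Gamma'$, and the
same argument for $h^{-1}$ gives equality. So $h$ is the identity.

\textbf{Step 2.} \emph{For each $T$, the type $R\,T:=\sum_{B,u}\Std(T,B,u)$ is a
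proposition.} If $\Std(T,B,u)$ holds, then $u$ is equivalent to the evaluation
map of Lemma~\ref{lem:eval}. Its fibres are then $\lambda$-acyclic by
Proposition~\ref{prop:acyclic}. By Step~1, $R\,T$ is therefore a subtype of
$\Dec(\sum_xT\,x)$, and Lemma~\ref{lem:dec} applies.

\textbf{Step 3.} \emph{If $R\,T$ and $R\,T'$ hold, then $T=T'$ is contractible.}
In this case $X$ is connected. Choose $x:X$ and let $H:=\pi_1(X,x)$. The type
$T=T'$ is equivalent to the set of $H$-equivariant bijections
$T\,x\simeq T'\,x$. By $R\,T$, the action of $H$ on $T\,x$ is isomorphic to the
action of a wreath product $W$ on $T_S$, which has kernel $\Lambda$ and image
$G_S$. The same holds for $T'$, with some set $S'$.
Lemma~\ref{lem:wreath}(b) describes the kernel in terms of $H$ and $\lambda$
alone, so the two actions have the same kernel. They therefore determine an
isomorphism $G_S\cong G_{S'}$ between their images. The equivariant bijections
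are exactly those which induce this isomorphism, and there is just one by
Lemma~\ref{lem:blocks}(c).

By Steps 2 and 3, any two elements of \eqref{eq:fibre} are equal.
\end{proof}

\subsection{The equivalence}

We now let $\lambda$ vary. The cardinal used for a given family is recorded in
one extra, rigid component.

\begin{theorem}\label{thm:families}
(AC) There is an embedding $\Phi:\big(\sum_{A:U}(A\to U)\big)\into U$.
\end{theorem}

\begin{proof}
For a small ordinal $\alpha$, let
$\lambda_\alpha:=\beth_{\omega_1\cdot(\alpha+1)}$, and let $\Psi_\alpha$ be
$\Psi$ for the cardinal $\lambda_\alpha$. Put
$\tau:=\lambda_\alpha^{+\omega^\omega}$. If $B$ is $\lambda_\alpha$-narrow, then
$|T_S|\le\tau$. Since $\omega^\omega$ is countable, we get
\begin{equation}\label{eq:size}
|\pi_1(\Psi_\alpha B)|\le2^\tau<\lambda_{\alpha+1}.
\end{equation}
Let $C_\alpha:=\Psi_{\alpha+1}1$. This type is connected. It is rigid, by
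Proposition~\ref{prop:psi} and the rigidity of $1$. By (B1) and \eqref{eq:size},
\begin{equation}\label{eq:marker}
\lambda_{\alpha+1}\le|\pi_1C_\alpha|<\lambda_{\alpha+2}.
\end{equation}

Given $(A,B):P\,U$, let $\alpha$ be the least ordinal such that $A$ and all
$B\,a$ are $\lambda_\alpha$-narrow. It exists, because the cardinals to be
bounded are that of $\|A\|_0$ and those in families indexed by the small sets
$\|A\|_0$ and $\|\sum_aB\,a\|_0$. Define
\[
\Phi(A,B):=\Big(\sum_{a:A}\Psi_\alpha(B\,a)\Big)+C_\alpha.
\]

Let $D$ be the type of pairs $(\alpha,X)$ where all fundamental groups of $X:U$
have cardinality less than $\lambda_{\alpha+1}$. By \eqref{eq:size} and the exact
sequence of a fibration, $(A,B)\mapsto(\alpha,\sum_a\Psi_\alpha(B\,a))$ is a map
$P\,U\to D$. Over each $\alpha$ it is an embedding, by
Propositions~\ref{prop:psi} and~\ref{prop:acyclic} and Lemma~\ref{lem:dec}. So it
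is an embedding.

It remains to see that $(\alpha,X)\mapsto X+C_\alpha$ is an embedding $D\to U$.
In $X+C_\alpha$, the fundamental group of $C_\alpha$ is strictly larger than that
of any other component. So any equivalence $X+C_\alpha\simeq X'+C_{\alpha'}$
preserves the two summands, and then $\alpha=\alpha'$ by \eqref{eq:marker}. For
fixed $\alpha$, rigidity of $C_\alpha$ shows that $e\mapsto e+\id$ is an
equivalence
\[
(X\simeq X')\;\simeq\;(X\simeq X')\times(C_\alpha\simeq C_\alpha)
\;\simeq\;(X+C_\alpha\simeq X'+C_\alpha).
\]
As the ordinals form a set, this proves the claim.
\end{proof}

\begin{theorem}\label{thm:main}
(AC) There is an equivalence $\chi:M\simeq U$. In particular, for all $x,y:M$,
\[
(x=_My)\;\simeq\;(\chi\,x\simeq\chi\,y).
\]
\end{theorem}

\begin{proof}
Define $\varphi:M\to U$ by $\varphi(\sup A\,f):=\Phi(A,\varphi\circ f)$, so that
$\varphi\circ\sup=\Phi\circ P\,\varphi$. We show by W-induction that
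$\fib\varphi\,(\varphi\,x)$ is contractible for every $x$. Since $\sup$ is an
equivalence and $\Phi$ is an embedding, \eqref{eq:Pfib} gives
\begin{align*}
\fib\,\varphi\,(\varphi(\sup A\,f))
&\simeq\fib\,(P\,\varphi)\,(A,\varphi\circ f)\\
&\simeq\prod_{a:A}\fib\,\varphi\,(\varphi(f\,a)),
\end{align*}
which is contractible by the induction hypothesis. So $\varphi$ is an embedding.
Applying (F4) to $\varphi$ and $\iota$ gives $\chi$. Finally,
\[
(x=_My)\simeq(x=y)\simeq(\chi\,x=\chi\,y)\simeq(\chi\,x\simeq\chi\,y).\qedhere
\]
\end{proof}

\begin{remark}
Transporting elementhood along $\chi$ makes the universe itself a model of the
multiset axioms of \citet{gyl16}, in which equality of multisets is equivalence
of types.
\end{remark}

\begin{corollary}\label{cor:closure}
(AC) There are equivalences $U\simeq P\,U\simeq U\times U$. If $A:U$ embeds in
$U$, then so does $A\to U$.
\end{corollary}

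\begin{proof}
We have $U\simeq M\simeq P\,M\simeq P\,U$. Wiener pairing is an embedding
$M\times M\into M$ \citep{gyl16,gs}, so $U\times U\into U$. The map
$X\mapsto(X,0)$ is an embedding in the other direction, and (F4) applies.

Let $j:A\into U$. By (F1), the element $(A,j):P\,U$ is rigid. The first
projection induces a map $P(U\times U)\to P\,U$, whose fibre over $(A,j)$ is
$A\to U$ by \eqref{eq:Pfib}. A fibre over a rigid element embeds in the domain,
so $(A\to U)\into P(U\times U)\simeq U$.
\end{proof}

\section{Homotopical models}

In this section we reason about models, in classical set theory with enough
inaccessible cardinals. A space is \emph{acyclic} if it has the integral homology
of a point. We use the classical fact that a map $X\to Y$ with acyclic homotopy
fibres is an epimorphism: its codiagonal $Y\sqcup_XY\to Y$ is an equivalence, so
$\Map(Y,Z)\to\Map(X,Z)$ is an embedding for all $Z$ \citep[see][]{bdr}.

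\subsection{The homotopy type of \texorpdfstring{$M$}{M}}

In the simplicial model \citep{kl}, $U$ is the disjoint union of the spaces
$B\!\Aut X$, one for each homotopy type $X$ of size less than an inaccessible
cardinal $\kappa$. Here $\Aut X$ is the monoid of self-equivalences of $X$.

\begin{theorem}\label{thm:simplicial}
In the simplicial model,
\[
M\;\simeq\;U\;\simeq\;\coprod_A\kappa\times A,
\]
where $A$ ranges over the small connected homotopy types and $\kappa$ is
discrete. In particular, every small $\infty$-group is equivalent to $x=_Mx$ for
some multiset $x$, and to $\Aut X$ for some small space $X$.
\end{theorem}

\begin{proof}
Let $A$ be small and connected. By \citet{kt}, there are a small group $G$ and a
map $K(G,1)\to A$ with acyclic homotopy fibres. By \citet{dgg}, there is a small
non-abelian simple group $N$ with $\Out N\cong G$. The component
$B\!\Aut K(N,1)$ of $U$ has $\pi_1=\Out N$. Its $\pi_2$ is the centre of $N$,
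which is trivial, and it has no higher homotopy groups. So $K(G,1)$ embeds in
$U$. We obtain embeddings
\[
A\into(A\to U)\into(K(G,1)\to U)\into U.
\]
The first is the Yoneda embedding $a\mapsto(a=-)$, the second is restriction
along an epimorphism, and the third comes from Corollary~\ref{cor:closure}.

The types $C_\alpha$ are rigid and pairwise inequivalent, so $\kappa\into U$.
Hence $\kappa\times A\into U\times U\simeq U$. As $U$ has only $\kappa$
components, exactly $\kappa$ of them are equivalent to $A$. Every component of
$U$ is small, so this describes $U$, and Theorem~\ref{thm:main} gives the same
description of $M$.
\end{proof}

\subsection{A model with more multisets than types}

Every Grothendieck $\infty$-topos models univalent type theory \citep{shulman}.
For a sufficiently large inaccessible $\kappa$, the universe classifies the
relatively $\kappa$-compact maps \citep{stenzel}, and so it is closed under
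pushouts and truncations up to equivalence.

\begin{theorem}\label{thm:counter}
There is a Grothendieck $\infty$-topos in which excluded middle holds and the
type of embeddings $M\into U$ is empty.
\end{theorem}

We will build a topos in which every type is a sum of pieces that each depend on
finitely many parameters. A family of types can record how infinitely many such
pieces are grouped, and a single type cannot.

\paragraph{The site.}
Fix an acyclic Kan complex $L$ with non-trivial fundamental group, such as the
classifying space of Higman's group \citep[see][]{bdr}. Let $\mathcal C$ be the
simplicial category with objects $\bot<0<1<\cdots$, in which $\bot$ is initial,
$\mathcal C(n,m)=L^{m-n}$ for $0\le n\le m$, and there are no maps downwards.
Composition is concatenation. Each mapping space is empty or acyclic.

An object of the category $\mathcal A$ is a pair $(I,n)$ of a countable set $I$
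and a family $(n_i)_{i\in I}$ of objects of $\mathcal C$, with $n_i=\bot$ for all
but finitely many $i$. The mapping spaces are
\[
\mathcal A((I,n),(I',n')):=\coprod_{f:I\into I'}\ \prod_{i\in I}
\mathcal C(n_i,n'_{f i}).
\]
Parallel maps with the same underlying injection are homotopic. So every span in
$\mathcal A$ can be completed to a commuting square, by taking the pushout of the
sets and the maximum of the labels. Hence the non-empty sieves form a
Grothendieck topology on $\mathcal A^{\mathrm{op}}$. Let $\mathcal T$ be the
$\infty$-topos of sheaves \citep[Section 6.2.2]{lurie}. Its objects are covariant
functors from $\mathcal A$ to spaces. We write $\mathbf y\,d$ for the functor
$\mathcal A(d,-)$ and $\mathbf a$ for sheafification, which is left exact. The
empty functor is a sheaf.

Call a sheaf an \emph{atom} if it has exactly two subobjects. Suppose that a
functor $Y$ has a connected category of elements. Since spans can be completed,
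any two of its elements have a common image. So every non-empty subfunctor of $Y$
is covering, and $\mathbf aY$ is an atom. This applies to representable functors,
and to the summands of any functor given by the components of its category of
elements. Thus every sheaf is the coproduct of its atomic subobjects. In
particular all subobjects have complements, and excluded middle holds in
$\mathcal T$.

\paragraph{The symmetries.}
Fix an object $c$ of $\mathcal A$, and let $c^+$ be obtained from it by adding a
disjoint copy of $\N$, labelled with $\bot$. Splitting off the image of this copy
gives
\[
c^+/\mathcal A\;\simeq\;\mathcal D:=(c/\mathcal A)\times\mathcal C^{(\N)},
\]
where $\mathcal C^{(\N)}$ consists of the sequences which are $\bot$ almost
everywhere. The slice $\mathcal E:=\mathcal T/\mathbf{ay}\,c^+$ is the
$\infty$-topos of sheaves for the non-empty sieves on
$\mathcal D^{\mathrm{op}}$, so the remarks on atoms apply to it too. Its terminal
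object is an atom, since $\mathcal D$ has an initial object.

The group $\Sym\N$ acts on $c^+$ under $c$. It acts accordingly on $\mathcal D$,
by permuting coordinates, and on $\mathcal E$. For $i\in\N$, let $Y_i$ be the
representable functor $(b,n)\mapsto\mathcal C(0,n_i)$ on $\mathcal D$, and let
$F_i:=\mathbf aY_i$. The $F_i$ are atoms, and $gF_i\simeq F_{g i}$ for
$g\in\Sym\N$.

\begin{lemma}\label{lem:distinct}
If $i\ne j$, there is no map $F_j\to F_i$.
\end{lemma}

\begin{proof}
Such a map is an element $s\in F_i\,d$, where $d$ represents $Y_j$ and so has
$i$-th coordinate $\bot$. The map $Y_i\to F_i$ is locally surjective. So there is
a map $d\to d'$ such that the image of $s$ comes from some
$t\in Y_i\,d'=L^k$, where $k$ is the $i$-th coordinate of $d'$.

Let $d''$ be $d'$ with this coordinate raised to $k+1$. The evident map
$L\to\mathcal D(d',d'')$ becomes constant in $\mathcal D(d,d'')$, because $\bot$
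is initial. By naturality, the composite
\[
L\xrightarrow{(t,-)}L^k\times L=Y_i\,d''\longrightarrow F_i\,d''
\]
is null-homotopic. So some non-trivial loop in $Y_i\,d''$ becomes trivial in
$F_i\,d''$. Since $\mathbf a$ is left exact and preserves the empty functor, the
functor of null-homotopies of this loop is non-empty. That is, the loop becomes
trivial in $Y_i\,d'''$ along some map $d''\to d'''$. But each of the transition
maps $L^{k+1}\to L^l$ has a retraction, a contradiction.
\end{proof}

\begin{lemma}\label{lem:support}
For every atom $X$ of $\mathcal E$ there is a finite $I_0\subseteq\N$ such that
$gX\simeq X$ whenever $g$ fixes $I_0$ pointwise.
\end{lemma}

\begin{proof}
Choose $(b,n)$ with $X(b,n)$ non-empty, and let $I_0:=\{i\mid n_i\ne\bot\}$. Let
$r:\mathcal D\to\mathcal D$ replace all coordinates outside $I_0$ by $\bot$.
There is a natural map $r\,d\to d$, and we claim that $X(r\,d)\to X\,d$ is an
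embedding.

At each object of $\mathcal D$, a fibre of $\mathbf y\,d\to\mathbf y(r\,d)$ is
either empty or a finite power of $L$. Let $V$ be the image of this map. Then
$\mathbf y\,d\to V$ has acyclic fibres at each object, so its codiagonal is an
equivalence. Hence $\Map(V,X)\to X\,d$ is an embedding. Moreover $V$ is a
non-empty sieve, so $X(r\,d)\simeq\Map(V,X)$. This proves the claim.

Thus $X\circ r$ is a non-empty subfunctor of the atom $X$, and
$X\simeq\mathbf a(X\circ r)$. If $g$ fixes $I_0$ pointwise, then $r\circ g=r$,
and the result follows.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $X$ be an object of $\mathcal E$. If $\sigma X\simeq X$ for every finitary
permutation $\sigma$ of $\N$, then $gX\simeq X$ for every $g\in\Sym\N$.
\end{lemma}

\begin{proof}
For an equivalence class $\tau$ of atoms, let $m_X(\tau)$ be the number of atomic
subobjects of $X$ in that class. These cardinals determine $X$ up to equivalence.
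Given $g$ and $\tau$, take $I_0$ for $\tau$ as in Lemma~\ref{lem:support}, and a
finitary $\sigma$ which agrees with $g$ on $I_0$. Then $g\tau=\sigma\tau$, and
\[
m_X(g\tau)=m_X(\sigma\tau)=m_{\sigma X}(\sigma\tau)=m_X(\tau)=m_{gX}(g\tau).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The map $\sup\circ\,P\,\iota$ embeds $P\,U$ in $M$. So it suffices to show that,
in $\mathcal T$, the sheaf of embeddings $P\,U\into U$ is empty. Suppose that it
has an element $e$ over $c$, and form $c^+$ and $\mathcal E$ as above.

By univalence, $\pi_0(U(c^+))$ is the set of equivalence classes of small objects
of $\mathcal E$, and $\pi_0((P\,U)(c^+))$ is the set of equivalence classes of
maps between small objects. Evaluating $e$ at $c^+$ gives an injection from the
second set to the first. It commutes with $\Sym\N$, because this group acts on
$c^+$ under $c$.

For a countable set $D$ of subsets of $\N$, consider the projection
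\[
q_D:\coprod_{I\in D}\ \coprod_{i\in I}F_i\longrightarrow\coprod_{I\in D}1.
\]
We have $g\,q_D\simeq q_{gD}$. The objects $1$ and $F_i$ are atoms, and the $F_i$
are pairwise inequivalent by Lemma~\ref{lem:distinct}. So $q_D\simeq q_{D'}$ only
if $D=D'$.

Let $D$ consist of the sets which differ finitely from the set of even numbers,
and let $X$ represent the image of $q_D$ under $e$. Every finitary permutation
fixes $D$, and therefore fixes the class of $X$. By Lemma~\ref{lem:closed}, every
permutation fixes the class of $X$. By injectivity, every permutation fixes $D$.
This is false for the permutation which exchanges $2k$ and $2k+1$ for all $k$.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:simplicial} and~\ref{thm:counter}, the statement
$\|M\simeq U\|$ is independent of univalent type theory with excluded middle. We
have not determined the exact amount of choice it needs. In particular, we do not
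know whether choice for families of sets would be enough for
Theorem~\ref{thm:main}.
\end{remark}

\end{document}
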